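\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\td}{\mathbb{T}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}[section]
\renewcommand{\theknown}{\arabic{section}.\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Failure of Beck's Discrepancy Bound below $L^2$
for All Convex Bodies in All Dimensions
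\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 11K38; Secondary 42B10, 52A20.
\endgraf {\it Key words and phrases.} Irregularities of distribution,
$L^p$ discrepancy, convex body, Besicovitch set, quantitative differentiation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
In this article, for all $d\ge2$ and $N\ge2$, an explicit set of $N$ points in
$\td$ is constructed whose $L^p$ discrepancy, $p\in[1,2)$, with respect to the
similar copies of any convex body is smaller than $N^{\frac12-\frac1{2d}}$ by a
power of $\log N$. The same set serves all convex bodies, and no smoothness or
curvature is assumed. Consequently, there is no convex body for which Beck's
mean square lower bound extends to an exponent $p<2$. It is also shown that, for
$d=3$ and $p\in[\frac32,2)$, the logarithmic gain cannot be improved to a
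power of $N$.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

The theory of irregularities of distribution studies how well a finite point
set can imitate the Lebesgue measure on a given family of test sets; see the
monographs \cite{bc87,mat,mon}. In 1954, Roth \cite{roth} proved his mean square
lower bound for axis-parallel boxes. Schmidt \cite{sch77} extended it, with the
same order of magnitude, to $L^p$ for all $p>1$, and Hal\'asz \cite{hal} reached
$p=1$ in the plane. For balls, Schmidt \cite{sch69} found that the discrepancy
grows like a power of the number of points. The exact order in mean square was
determined by Beck \cite{beck}, and independently by Montgomery
\cite[Chapter 6]{mon}, for the similar copies of an arbitrary convex body. For
recent developments, we refer to \cite{bt,bct22,ber,bbm}.

Let $d\ge2$, $\td:=\rd/\zd$ and $\Omega:=\td\times(0,1]\times SO(d)$, equipped
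with the product of the Lebesgue measures and the Haar probability measure. A
\emph{convex body} is a compact convex subset of $\rd$ with non-empty interior.
The \emph{discrepancy} of a set $\cp\subset\td$ of $N$ points with respect to a
convex body $K$ is the function
$$D(\cp,K)(x,r,\sigma):=\#\big[(\cp+\zd)\cap(x+r\sigma K)\big]-Nr^d|K|,
\quad (x,r,\sigma)\in\Omega.$$
In this notation, Beck's theorem reads as follows (see also \cite{bt,bct22}).

\begin{known}\label{thA}
Let $K$ be a convex body of diameter less than $1$. Then there is a constant
$c_{(K)}>0$ such that every set $\cp\subset\td$ of $N$ points satisfies
\begin{equation}\label{beck}
\|D(\cp,K)\|_{L^2(\Omega)}\ge c_{(K)}N^{\frac12-\frac1{2d}}.
\end{equation}
\end{known}

The grids $\lambda^{-1}\zd/\zd$, $\lambda\in\mathbb N$, show that this order is
optimal; see Kendall \cite{ken} and Brandolini et al.\ \cite{bhi}. Thus the
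order of the mean square discrepancy does not depend on the shape of $K$. Below
$L^2$, flat faces are known to help. Beck and Chen \cite{bc93a,bc93b} obtained
the upper bound $(\log N)^2$ in $L^1$ for half-planes and for convex polygons,
and the estimates of Brandolini et al.\ \cite{bct97} give the following result.

\begin{known}\label{thB}
Let $K$ be a convex polytope and let $\cp$ be the grid with $N=\lambda^d\ge2$
points. Then $\|D(\cp,K)\|_{L^1(\Omega)}\le C_{(K)}(\log N)^d$ and, for
$p\in(1,2]$,
$$\|D(\cp,K)\|_{L^p(\Omega)}\le C_{(K,p)}N^{(1-\frac1d)(1-\frac1p)}.$$
\end{known}

The gain in Theorem \ref{thB} occurs because the Fourier transform of a polytope
is concentrated near a null set of directions. Nothing of this kind happens for a
ball: a single Fourier coefficient shows that the $L^1$ discrepancy of the grid
is then of the full order $N^{\frac12-\frac1{2d}}$ (see \cite{bcgt} and the
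survey \cite{schlie} for such lattice point estimates). This, together with the
theorems of Schmidt and Hal\'asz, raises the following question.
\emph{For which convex bodies does \eqref{beck} remain true with $L^2$ replaced
by $L^1$, or at least by $L^p$ for some $p<2$?} In other words, must a typical
copy of a curved body have a large discrepancy? We know of no answer in the
literature for any body with smooth and positively curved boundary.

Our main result settles this question in every dimension: there is no such
body. Moreover, one point set is a counterexample for all bodies at once.

\begin{theorem}\label{th1}
Let $d\ge2$. There exist a constant $C$, depending only on $d$, and, for every
$N\ge2$, a set $\cp_N\subset\td$ of $N$ points such that, for all convex bodies
$K\subset B(0,1)$ and all $p\in[1,2]$,
\begin{equation}\label{main}
\|D(\cp_N,K)\|_{L^p(\Omega)}\le
CN^{\frac12-\frac1{2d}}(\log N)^{-\frac1{240d}(\frac2p-1)}.
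\end{equation}
\end{theorem}

The sets $\cp_N$ are explicit and, by the case $p=2$, optimal in mean square.
The case $p=1$ shows that their discrepancy is $o(N^{\frac12-\frac1{2d}})$ for
all but a proportion $o(1)$ of the copies of $K$. Hence the lower bound
\eqref{beck} can be due entirely to a vanishing proportion of the copies.

We have not optimized the exponent $\frac1{240d}$, and we do not determine the
exact order of the minimal $L^p$ discrepancy. The next result shows that,
for $d=3$, Theorem \ref{th1} is sharp as far as the power of $N$ is concerned.

\begin{theorem}\label{th2}
Let $d=3$, $p\in[\frac32,2]$ and $\varepsilon>0$. Then there is a constant
$c_{(\varepsilon)}>0$ such that every set $\cp\subset\mathbb T^3$ of $N$ points
satisfies
$$\|D(\cp,B(0,1))\|_{L^p(\Omega)}\ge c_{(\varepsilon)}N^{\frac13-\varepsilon}.$$
\end{theorem}

Theorem \ref{th1} is proved in Section \ref{s2}. Theorem \ref{th2} is deduced in
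Section \ref{s3} from the local smoothing estimate in the recent preprint
\cite{oai}, which is not used anywhere else.

Let us describe the proof of Theorem \ref{th1}. The counting measure of a grid
is a sum of plane waves. We cut the torus into thin parallel slabs and shear the
grid slightly in each of them, so that every plane wave breaks into pieces with
slightly different directions. A copy of $K$ feels such a piece only when a
boundary point whose normal has the direction of the piece lies in its slab.
The shears are chosen so that the translations for which this happens overlap
heavily, as in a Besicovitch set. The contribution of each wave then has the
usual size in $L^2$, but lives on a small set. The use of Besicovitch sets to
pile up waves goes back to Fefferman \cite{fef}, and our slopes are defined digit
by digit, in the manner of the constructions of Sawyer \cite{saw} and Keich
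\cite{kei}.

Such a compression has to be tuned to the radius of curvature of $\partial K$.
The main difficulty is that, for a general convex body, this radius may vanish,
may be unbounded and may change from one scale to the next, while the point set
is not allowed to depend on $K$. Nor is there an asymptotic formula for
$\wh{\one_K}$. We let the digits run many times through all admissible tunings,
and use a pigeonhole argument, of the kind familiar from quantitative
differentiation (see \cite{che}), to find one long range of scales on which the
radii of curvature are nearly constant. Directions in which all these radii are
small cannot be compressed. We show that they come from a part of $\partial K$
of small area, and hence carry little energy. Non-stationary phase for a
smoothed copy of $K$ replaces the asymptotic formula.

We close this section by fixing some notation. We write $f\ls g$ or $f=O(g)$ if
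$|f|\le Cg$, where $C$ depends only on $d$ and, in estimates of derivatives, on
their order. Further dependence is shown by subscripts, as in $C_{(K)}$. The
symbol $B(x,t)$ denotes a closed ball, $\one_E$ the indicator function of $E$,
and $|\cdot|_\infty$ the maximum norm. We put $\ee(t):=e^{2\pi it}$ and
$\wh f(\xi):=\int f(y)\ee(-\xi\cdot y)\,dy$, both on $\rd$ and on $\td$, and call
$\supp\wh f$ the \emph{spectrum} of $f$. Functions and measures on $\td$ are
identified with periodic ones on $\rd$. Throughout, $\varphi$ is a fixed
non-negative radial smooth function, supported in $B(0,1)$ and of integral $1$,
and $\varphi_t:=t^{-d}\varphi(\cdot/t)$.

\section{Proof of Theorem \ref{th1}}\label{s2}

We begin with the construction for $N=\lambda^d$, where the integer $\lambda$ is
assumed to be sufficiently large in terms of $d$. Let $M$ be the largest power
of $2$ such that $M^{120d}\le\log\lambda$, and define
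$$Q:=M^{4d},\quad q:=8\log_2Q,\quad H:=2qQ^8,\quad L:=(Q^{20}+1)H,$$
$$\delta:=2^{-L},\quad a:=\delta^4\quad\text{and}\quad \ell:=\lambda^{-3/4}.$$
Two facts about these parameters will be used repeatedly. First, $2^{-H}$ is
smaller than any fixed power of $1/Q$. Second, since
$L\le Q^{29}\le(\log\lambda)/Q$, any fixed power of $1/\delta$ is smaller than
$\lambda^{1/8}$.

If $j=iH+lq+s$ with integers $1\le i\le Q^{20}$, $0\le l<2Q^8$ and $1\le s\le q$,
let
$$b_j:=lQ^{-3}-Q^5,$$
and let $b_j:=0$ for all other $j\in\mathbb N$. Thus, in each of $Q^{20}$ blocks
of length $H$, the numbers $b_j$ sweep through $[-Q^5,Q^5)$ in steps of $Q^{-3}$,
taking each value $q$ times in a row. For
$u=\sum_{j\ge1}\epsilon_j(u)2^{-j}\in[0,1)$, written in base two, define
$$v(u):=\sum_{j\ge1}b_j2^{-j}\left[\epsilon_j(u)-\frac12\right]
\quad\text{and}\quad G(u):=\int_0^uv(s)\,ds.$$
The function $v$ has mean zero, so $G$ extends to a $1$-periodic Lipschitz
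function. Moreover, $v$ takes a constant value $v_I$ on each member $I$ of the
family $\ci$ of dyadic subintervals of $[0,1)$ of length $\delta$, and
\begin{equation}\label{vsmall}
\|v\|_\infty\le Q^52^{-H}.
\end{equation}

Let
$$m:=(M,-1,0,\ldots,0),\quad w:=(1,M,\ldots,M^{d-1}),\quad
\ck:=\{k\in\zd:\ 0<|k|_\infty<M\}.$$
Then $m\cdot w=0$ and, by considering the last non-zero coordinate of $k$, we see
that
\begin{equation}\label{kw}
1\le|k\cdot w|<M^d,\quad k\in\ck.
\end{equation}
Our point set is the sheared grid
$$\cp:=\left\{z-G(m\cdot z)w:\ z\in\lambda^{-1}\zd\right\}/\zd.$$
By \eqref{vsmall}, the periodic map $z\mapsto G(m\cdot z)w$ has Lipschitz constant
at most $\frac12$. Hence $\cp$ consists of $\lambda^d$ points, at mutual
distances at least $\frac1{2\lambda}$. Let $\mu$ be the sum of the unit masses at
these points.

Until the proof of Theorem \ref{th1} itself, we restrict $r$ to $[\frac12,1]$ and
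write $\|\cdot\|_p$ for the norm in $L^p(\Omega_0)$, where
$\Omega_0:=\td\times[\frac12,1]\times SO(d)$. For a bounded, compactly supported
function $\phi$ on $\rd$ and a function or a measure $f$ on $\td$, define
$$A_\phi f(x,r,\sigma):=\int_{\rd}\phi\left(r^{-1}\sigma^{-1}(y-x)\right)f(y)\,dy,$$
and write $A_K:=A_{\one_K}$. Then $D(\cp,K)=A_K(\mu-\lambda^d)$. We denote by
$V(\phi)$ the total variation of the distributional gradient of $\phi$.

\begin{lemma}\label{l-four}
If $|\phi|\le1$, then
$$\|A_\phi f\|_2^2\ls\sum_{\xi\in\zd\setminus\{0\}}|\wh f(\xi)|^2\,|\xi|^{-d}
\min\left\{\|\phi\|_{L^2(\rd)}^2,\ \frac{V(\phi)}{|\xi|}\right\}$$
for every $f$ with $\wh f(0)=0$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $A_\phi f$ in $x$ are
$r^d\wh\phi(-r\sigma^{-1}\xi)\wh f(\xi)$. In polar coordinates,
$$\int_{1/2}^1\int_{SO(d)}|\wh\phi(-r\sigma^{-1}\xi)|^2\,d\sigma\,dr
\ls|\xi|^{-d}\int_{|\eta|\ge|\xi|/2}|\wh\phi(\eta)|^2\,d\eta.$$
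By the Plancherel theorem, the last integral is at most $\|\phi\|_{L^2(\rd)}^2$.
It is also bounded by a constant times the average of
$\|\phi(\cdot+y)-\phi\|_{L^2(\rd)}^2\le2|y|V(\phi)$ over $y\in B(0,1/|\xi|)$. The
lemma now follows from the Parseval identity.
\end{proof}

We next decompose $\mu$ into waves. For $\kappa\in\zz$ and $k\in\zd$, let
$$g_\kappa(u):=\ee(\lambda\kappa G(u))\quad\text{and}\quad
F_k(y):=\ee(\lambda k\cdot y)\,g_{k\cdot w}(m\cdot y).$$
The spectrum of $F_k$ lies in $\lambda k+\zz m$, and $F_0=1$. Fix a smooth
function $\zeta$ with $\one_{[-1/4,1/4]^d}\le\zeta\le\one_{[-1/2,1/2]^d}$, and let
$T$ be the Fourier multiplier on $\td$ with symbol $\zeta(\xi/(M\lambda))$. Its
kernel has norm $O(1)$ in $L^1(\td)$. Define $\ce$ by
\begin{equation}\label{dec}
\lambda^{-d}\,T(\mu-\lambda^d)=\sum_{k\in\ck}TF_k+\ce.
\end{equation}

\begin{lemma}\label{l-spec}
{\rm(i)} For all $\Lambda\ge\lambda$,
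$\sum_{|\xi|\le\Lambda}|\wh\mu(\xi)|^2\ls\lambda^d\Lambda^d$.

{\rm(ii)} If $k\in\zd$ and $k\cdot w\ne0$, then $|\xi|\ge\frac\lambda{2M}$ for all
$\xi\in\lambda k+\zz m$.

{\rm(iii)} For all $k\in\ck$,
$\sum_{|\xi|_\infty\le\lambda/2}|\wh{F_k}(\xi)|^2\ls M^{2d+2}\|v\|_\infty^2$.

{\rm(iv)} The spectrum of $\ce$ lies in $\{|\xi|\ge\frac\lambda{2M}\}$, and
$\|\ce\|_{L^2(\td)}\ls M^{2d}\|v\|_\infty$.
\end{lemma}

\begin{proof}
To obtain (i), convolve $\mu$ with the normalized indicator function of
$B(0,\frac1{8\Lambda})$, whose Fourier transform is at least $\frac12$ on
$B(0,\Lambda)$. The translates of this ball by the points of $\cp$ are disjoint,
so the Parseval identity gives (i).

In (ii), the integer vectors $k$ and $m$ are not parallel. Hence
$|\xi||m|\ge|\xi\wedge m|=\lambda|k\wedge m|\ge\lambda$, and $|m|\le2M$.

For the remaining items, we use the estimate
\begin{equation}\label{gder}
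\sum_{n\in\zz}n^2|\wh{g_\kappa}(n)|^2\le\lambda^2\kappa^2\|v\|_\infty^2.
\end{equation}
If $k\in\ck$ and $|\lambda k+nm|_\infty\le\lambda/2$, then $|n|\ge\frac\lambda{2M}$.
Thus (iii) follows from \eqref{gder} and \eqref{kw}.

It remains to prove (iv). Expanding the Lipschitz function $\ee((\xi\cdot w)G)$
into its absolutely convergent Fourier series and summing over the grid, we find
that
$$\lambda^{-d}\wh\mu(\xi)=\sum_{\substack{k\in\zd,\ n\in\zz\\ \lambda k+nm=\xi}}
\wh{g_{k\cdot w}}(n)=\sum_{k\in\zd}\wh{F_k}(\xi).$$
Therefore $\wh\ce(\xi)$ equals $\zeta(\xi/(M\lambda))$ times the part of this sum
in which $|k|_\infty\ge M$. Let $|\xi|_\infty\le M\lambda/2$. In all these terms,
$k\cdot w$ has the same value $\kappa=\xi\cdot w/\lambda$, with $|\kappa|\le M^d$.
The integers $n$ lie in one residue class modulo $\lambda$, because the second
coordinate of $m$ is $-1$, and they satisfy $|n|\ge\lambda/2$. In particular, all
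the terms vanish if $\kappa=0$, so (ii) gives the assertion on the spectrum. By
the Cauchy--Schwarz inequality,
$$|\wh\ce(\xi)|^2\ls\lambda^{-2}\sum_{|\kappa|\le M^d}\
\sum_{n:\ \xi-nm\in\lambda\zd}n^2|\wh{g_\kappa}(n)|^2.$$
Each $n$ occurs here for $O(M^d)$ values of $\xi$. Summing over $\xi$ and using
\eqref{gder}, we obtain $\|\ce\|_{L^2(\td)}^2\ls M^{4d}\|v\|_\infty^2$, as
required.
\end{proof}

Let $R:=2+2\sqrt d$. The following estimate is the core of the proof. It improves
on what Lemmas \ref{l-four} and \ref{l-spec}(ii) give by the factor $Q^{-1/2}$.

\begin{lemma}\label{l-key}
Let $K$ be a convex body such that
\begin{equation}\label{fat}
B(0,1/2)\subset K\subset B(0,R).
\end{equation}
Then, for all $k\in\ck$,
$$\|A_KF_k\|_1\ls Q^{-\frac12}(\lambda/M)^{-\frac{d+1}2}.$$
\end{lemma}

The proof of Lemma \ref{l-key} rests on four auxiliary lemmas. Fix $K$ as in
\eqref{fat}, let $\gamma_0(y):=\inf\{t>0:\ y\in tK\}$, and define
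$$\gamma(y):=\int_{\rd}\gamma_0(y+\ell|y|z)\varphi(z)\,dz\quad\text{and}\quad
\wt K:=\{y\in\rd:\ \gamma(y)\le1\}.$$
The function $(y,s)\mapsto\int\gamma_0(y+sz)\varphi(z)\,dz$ is convex and even in
$s$, and hence non-decreasing in $s\ge0$. It follows that $\gamma$ is convex. It
is also positively homogeneous of degree one and, as $\gamma_0$ is $2$-Lipschitz,
$\gamma_0(y)\le\gamma(y)\le\gamma_0(y)+2\ell|y|$. Thus $\wt K$ is a convex body
with $B(0,\frac13)\subset\wt K\subset K$. For a unit vector $\omega$ and $t\ge0$,
let $Z(\omega,t)$ be the set of all points of $\partial\wt K$ at which an outer
unit normal lies in $B(\omega,t)$.

\begin{lemma}\label{l-smooth}
{\rm(i)} $|K\setminus\wt K|\ls\ell^2$.

{\rm(ii)} Let $\omega$ be a unit vector and $\Lambda\ge\lambda/4$. Let
$g\in C^\infty(\rd)$ satisfy $|\partial^\beta g|\ls\ell^{-|\beta|}$ for all
multi-indices $\beta$, and assume that $\supp g$ does not meet
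$Z(\omega,a)\cup Z(-\omega,a)$. Then
$$\left|\int_{\wt K}g(y)\ee(\Lambda\omega\cdot y)\,dy\right|\ls\lambda^{-2d}.$$
\end{lemma}

\begin{proof}
We have $\gamma\le\gamma_0*\varphi_\ell$ on $B(0,1)$. By polar coordinates,
homogeneity and the evenness of $\varphi$,
\begin{align*}
|K\setminus\wt K|&=\frac1d\int_{\mathbb S^{d-1}}(\gamma_0^{-d}-\gamma^{-d})
\ls\int_{\rd}(\gamma-\gamma_0)\varphi\\
&\le\int_{\rd}(\gamma_0*\varphi_\ell-\gamma_0)\varphi
=\int_{\rd}\gamma_0(\varphi*\varphi_\ell-\varphi)\ls\ell^2,
\end{align*}
which is (i).

To prove (ii), write $\gamma(y)=\int\gamma_0(z)\varphi_{\ell|y|}(z-y)\,dz$ and let
$\frac18\le|y|\le2R$. A derivative of order $|\beta|\ge1$ of the kernel with
respect to $y$ has integral zero, has $L^1$ norm $O(\ell^{-|\beta|})$, and is
supported within distance $O(\ell)$ of $y$. Hence
$|\partial^\beta\gamma(y)|\ls\ell^{1-|\beta|}$. Also
$|\nabla\gamma(y)|\ge\gamma(y)/|y|\ge1/R$. Thus
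$\nu:=\nabla\gamma/|\nabla\gamma|$, which is the outer unit normal on
$\partial\wt K$, satisfies $|\partial^\beta\nu(y)|\ls\ell^{-|\beta|}$.

Let $\Theta:=1-(\omega\cdot\nu)^2$. Take a smooth function $\chi$ on $\mathbb R$
which is $0$ on $(-\infty,\frac16]$ and $1$ on $[\frac13,\infty)$, and put
$$\chi_1(y):=\chi(|y|)\,\chi\left(\frac{\Theta(y)}{a^2}\right)\quad\text{and}\quad
U:=\chi_1\frac{\omega-(\omega\cdot\nu)\nu}{\Theta}+(1-\chi_1)\omega.$$
Then $U\cdot\omega=1$ and $|\partial^\beta U|\ls a^{-2}(a^2\ell)^{-|\beta|}$ on
$\wt K$. On $\partial\wt K\cap\supp g$, we have $|\nu\pm\omega|>a$, so that
$\Theta>a^2/2$, $\chi_1=1$ and $U\cdot\nu=0$. By the divergence theorem, the
integral in (ii) does not change if $g$ is replaced by
$-(2\pi i\Lambda)^{-1}\operatorname{div}(gU)$, whose support is contained in that
of $g$. After $16d$ such steps, the integrand is $O((\Lambda a^4\ell)^{-16d})$.
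Since $\Lambda a^4\ell\ge\lambda^{1/8}/4$, this proves (ii).
\end{proof}

Let $h(\xi):=\max_{z\in\wt K}z\cdot\xi$ be the support function of $\wt K$. For a
unit vector $\omega$, define
$$\Delta_\eta(\omega):=h(\omega+\eta)+h(\omega-\eta)-2h(\omega)\quad\text{and}\quad
\Delta(\omega,t):=\max_{\eta\perp\omega,\ |\eta|\le t}\Delta_\eta(\omega).$$
As a function of $\eta$, $\Delta_\eta(\omega)$ is non-negative, even and convex.

\begin{lemma}\label{l-diam}
Let $t\in(0,1]$.

{\rm(i)} If $z\in Z(\omega,0)$, then $Z(\omega,t/4)\subset B(z,3\Delta(\omega,t)/t)$.

{\rm(ii)} The mean of $\diam Z(\omega,t/4)$ over $\omega\in\mathbb S^{d-1}$ is $O(t)$.
\end{lemma}

\begin{proof}
Let $\eta\perp\omega$ and $|\eta|\le t$. The two numbers
$h(\omega\pm\eta)-z\cdot(\omega\pm\eta)$ are non-negative and their sum is
$\Delta_\eta(\omega)$, so each of them is at most $\Delta(\omega,t)$. A point
$z'\in Z(\omega,t/4)$ has an outer normal $\omega+\eta'$ with $\eta'\perp\omega$
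and $|\eta'|\le t/2$, and then $(z'-z)\cdot(\omega+\eta')\ge0$. Hence, for all
$\eta\perp\omega$ with $|\eta|\le t/2$,
$$(z'-z)\cdot\eta\le(z'-z)\cdot(\omega+\eta'+\eta)\le\Delta(\omega,t).$$
In particular, $0\ge(z'-z)\cdot\omega\ge-(z'-z)\cdot\eta'\ge-\Delta(\omega,t)$.
These two estimates give (i).

If $\omega,\tau_1,\ldots,\tau_{d-1}$ is an orthonormal basis, then, by convexity,
$\Delta(\omega,t)\le\sum_j\Delta_{\sqrt d\,t\tau_j}(\omega)$. By the homogeneity of
$h$, the mean of each term over all orthonormal bases equals
$2(\sqrt{1+dt^2}-1)$ times the mean of $h$ on $\mathbb S^{d-1}$, and so is
$O(t^2)$. Together with (i), this gives (ii).
\end{proof}

The next lemma says that, on a suitable block of scales, most directions either
behave like normals at a vertex or have a well-defined radius of curvature. Here
orthonormal pairs carry the $O(d)$-invariant probability measure.

\begin{lemma}\label{l-diff}
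There is an integer $i\in[1,Q^{20}]$, depending on $\wt K$, with the following
property. Let $t_*:=Q^{-2}2^{-iH}$. Outside a set of measure $O(1/Q)$, every
orthonormal pair $(\omega,\tau)$ satisfies at least one of the following
conditions:
\begin{enumerate}
\item[\rm(i)] $\Delta(\omega,t_*)\le t_*^2/Q$;
\item[\rm(ii)] there is $\rho\in[Q^{-3}/4,Q]$ such that, whenever
\begin{equation}\label{range}
Q^{10}2^{-(i+1)H}\le t\le Q^{-1}2^{-iH},
\end{equation}
$|\theta|\le t$, $z\in Z(\omega,0)$ and
$z'\in Z(\omega\cos\theta+\tau\sin\theta,0)$, one has
\begin{equation}\label{lin}
|\Pi(z'-z)-\rho\theta\tau|\ls Q^{-8}t,
\end{equation}
where $\Pi$ is the orthogonal projection onto the span of $\omega$ and $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(\omega,\tau)$, let $S$ be the measure on $\mathbb R/2\pi\zz$ which assigns
to a set of angles $\theta$ the length of the part of the boundary of the planar
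body $\Pi\wt K$ having outer normals $\omega\cos\theta+\tau\sin\theta$. Its mass is
at most $2\pi R$. Rotating the pair in its plane by an angle $\vartheta$ preserves
the distribution of the pair and translates $S$ by $\vartheta$. We may therefore
study $S$ near an independent, uniformly distributed angle $\vartheta$, instead
of near $0$.

Divide the circle into $2^j$ equal half-open arcs, starting from $0$, and let
$Y_j$ be the $S$-measure of the arc containing $\vartheta$, divided by its length.
Then $\{Y_j\}_j$ is a non-negative martingale with $\mathbb EY_j\le R$. From the
identity
$$\frac1{1+y'}-\frac1{1+y}+\frac{y'-y}{(1+y)^2}=\frac{(y'-y)^2}{(1+y)^2(1+y')}$$
and a telescoping sum, we obtain an $i\in[1,Q^{20}]$ such that $Y:=Y_{iH}$ and
$Y':=Y_{(i+1)H}$ satisfy
$$\mathbb E\frac{(Y'-Y)^2}{(1+Y)^2(1+Y')}\le Q^{-20}.$$
By the Cauchy--Schwarz inequality, $W:=|Y'-Y|\one_{\{Y\le Q\}}$ satisfies
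$\mathbb EW\ls Q^{-9}$. We discard three events: that $Y>Q$; that $\vartheta$ is
within $2Q^{-1}2^{-iH}$ of an endpoint of an arc of generation $iH$; and that the
Hardy--Littlewood maximal function of $W$ in the variable $\vartheta$ exceeds
$Q^{-8}$. Each has probability $O(1/Q)$, the last one by the weak type $(1,1)$
inequality.

In the remaining case, let $\rho\le Q$ be the value of $Y$ at $\vartheta$, and let
$t$ satisfy \eqref{range}. Then $Y=\rho$ on $[\vartheta-2t,\vartheta+2t]$, and the
integral of $|Y'-\rho|$ over this interval is at most $4Q^{-8}t$. Any interval
$J\subset[\vartheta-t,\vartheta+t]$, open or closed, lies between two unions of
arcs of generation $(i+1)H$ which differ by at most two arcs. Therefore
\begin{equation}\label{Slin}
\big|S(J)-\rho|J|\big|\ls Q^{-8}t+Q2^{-(i+1)H}\ls Q^{-8}t.
\end{equation}
Returning to $\vartheta=0$, we conclude that, outside a set of pairs of measure
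$O(1/Q)$, there is $\rho\in[0,Q]$ such that \eqref{Slin} holds for all $t$ as in
\eqref{range} and all intervals $J\subset[-t,t]$.

For such a pair, let $\theta$, $z$ and $z'$ be as in (ii). The length of the
boundary arc of $\Pi\wt K$ from $\Pi z$ to $\Pi z'$ lies between the $S$-measures
of the open and the closed interval with endpoints $0$ and $\theta$, so it equals
$\rho|\theta|+O(Q^{-8}t)$. Along this arc, the positively oriented unit tangent
differs from $\tau$ by at most $t$. As $Qt\le Q^{-8}$, we obtain \eqref{lin}.

It remains to bound $\rho$ from below when (i) fails. In this case, the closed
symmetric convex set $\{\eta\perp\omega:\ \Delta_\eta(\omega)\le t_*^2/Q\}$ omits a
point of norm at most $t_*$. Hence it lies in a slab
$\{|\eta\cdot\tau_0|\le t_*\}$, where $\tau_0\perp\omega$ is a unit vector. For
fixed $\omega$, the proportion of $\tau$ with $|\tau\cdot\tau_0|\le1/Q$ is
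$O(1/Q)$, and we discard these pairs as well. For the other pairs, let
$t:=Qt_*$, and let $z_\pm\in\partial\wt K$ have outer normals $\omega\pm t\tau$.
Then, by \eqref{Slin},
$$Q^{-3}t^2<\Delta_{t\tau}(\omega)\le t\tau\cdot(z_+-z_-)\le tS([-t,t])
\le t^2\left[2\rho+O(Q^{-8})\right].$$
Thus $\rho\ge Q^{-3}/4$, and Lemma \ref{l-diff} is proved.
\end{proof}

We call a unit vector $\omega$ \emph{sharp} if it satisfies Lemma \ref{l-diff}(i).
Now fix $k\in\ck$ and let $\kappa:=k\cdot w$. For $I\in\ci$, define
$$k_I:=k+\kappa v_Im\quad\text{and}\quad\omega_I:=k_I/|k_I|.$$
By \eqref{vsmall}, $\frac12\le|k_I|\ls M$. On each component of the set
$\{y\in\rd:\ m\cdot y\in I+\zz\}$, the function $F_k$ is a constant multiple of
$\ee(\lambda k_I\cdot y)$. For $r\in[\frac12,1]$ and $\sigma\in SO(d)$, let
$$Z_I^\pm:=Z(\pm\sigma^{-1}\omega_I,a)\quad\text{and}\quad
X_I^\pm:=\{u-r\,m\cdot\sigma z:\ u\in I,\ z\in Z_I^\pm\}\subset\mathbb R.$$
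Let $\Sigma$ be the set of all $\sigma$ for which each of the $2/\delta$ sets
$Z_I^\pm$ has diameter at most $\delta^2$. If $\sigma\in\Sigma$, then each
$X_I^\pm$ has diameter at most $2\delta$. Finally, let $E$ be the set of all
$(x,r,\sigma)\in\Omega_0$ such that either $\sigma\notin\Sigma$, or
$m\cdot x\in X_I^\pm+\zz$ for some $I\in\ci$ and some sign for which
$\pm\sigma^{-1}\omega_I$ is not sharp.

\begin{lemma}\label{l-small}
The measure of $E$ is $O(1/Q)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-diam}(ii), the complement of $\Sigma$ has measure
$O(\delta^{-1}a\delta^{-2})=O(\delta)$. Let $\tau_I$ be the unit vector in the
span of $k$ and $m$ with $\tau_I\perp\omega_I$ and $m\cdot\tau_I>0$, and put
$$c_I:=\frac{\kappa(m\cdot\tau_I)^2}{|k_I|}=\frac{\kappa|k\wedge m|^2}{|k_I|^3}.$$
By \eqref{kw}, $M^{-3}\ls|c_I|\ls M^{d+2}$, and hence $Q^{-1}\le|c_I|\le Q$.

Fix a sign. Given $\sigma$, call $I$ \emph{regular} if the pair
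$(\pm\sigma^{-1}\omega_I,\pm\sigma^{-1}\tau_I)$ satisfies Lemma \ref{l-diff}(ii).
For each $I$, this pair is uniformly distributed, except that only one
orientation occurs when $d=2$. Thus the rotations for which it satisfies neither
condition of Lemma \ref{l-diff} have measure $O(1/Q)$. Since $m\cdot x$ is
uniformly distributed modulo $1$, the intervals that are not regular contribute
$O(\delta^{-1}\cdot\delta/Q)=O(1/Q)$ to the measure of $E$. It therefore suffices
to show that, for all $\sigma\in\Sigma$ and $r\in[\frac12,1]$,
\begin{equation}\label{union}
\Bigg|\bigcup_{I\text{ regular}}X_I^\pm\Bigg|\ls\frac1Q.
\end{equation}

Let $I$ be regular, with $\rho$ as in Lemma \ref{l-diff}(ii). Then
$|r\rho c_I|^{-1}\le8Q^4$ and $|r\rho c_I|\le Q^2$. Hence there is an integer
$l\in[1,2Q^8)$ such that $b:=lQ^{-3}-Q^5$ satisfies
\begin{equation}\label{tune}
|1\mp r\rho c_Ib|\le1/Q.
\end{equation}
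Let $J$ be the dyadic interval of length $2^{-iH-lq}$ containing $I$. Let
$I'\in\ci$ be any subinterval of $J$, and let $u\in I$ and $u'\in I'$. The first
$iH+lq$ digits of $u$ and $u'$ agree, and $b_j=b$ for the next $q$ values of $j$.
Since $2^{-q}=Q^{-8}$, we obtain
\begin{equation}\label{digits}
|v_{I'}-v_I|\le Q^5|J|\quad\text{and}\quad|v_{I'}-v_I-b(u'-u)|\le2Q^{-3}|J|.
\end{equation}
We have $k_{I'}=k_I+sm$ with $s:=\kappa(v_{I'}-v_I)$. Therefore
$\omega_{I'}=\omega_I\cos\theta+\tau_I\sin\theta$, where
$$\theta=\arctan\frac{s\,m\cdot\tau_I}{|k_I|+s\,m\cdot\omega_I}
=\frac{s\,m\cdot\tau_I}{|k_I|}+O(s^2M^2).$$
In particular, $|\theta|\le t:=Q^6|J|$, and this $t$ satisfies \eqref{range}. Take
$z\in Z(\pm\sigma^{-1}\omega_I,0)$ and $z'\in Z(\pm\sigma^{-1}\omega_{I'},0)$. As
$m$ lies in the span of $\omega_I$ and $\tau_I$, we deduce from \eqref{lin},
$|J|\le2^{-H}$ and \eqref{digits} that
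\begin{align*}
m\cdot\sigma(z'-z)&=\pm\rho\theta\,m\cdot\tau_I+O(MQ^{-2}|J|)\\
&=\pm\rho c_I(v_{I'}-v_I)+O(|J|/Q)=\pm\rho c_Ib(u'-u)+O(|J|/Q).
\end{align*}
Combining this with \eqref{tune}, we find that
$$\left|(u'-r\,m\cdot\sigma z')-(u-r\,m\cdot\sigma z)\right|\ls|J|/Q.$$
Since $\delta\le|J|/Q$, all the sets $X_{I'}^\pm$ with $I'\subset J$ lie in one
interval of length $O(|J|/Q)$. The maximal ones among the dyadic intervals $J$
obtained in this way are disjoint and cover all the regular intervals. Summing
over them gives \eqref{union}, and hence Lemma \ref{l-small}.
\end{proof}

We can now establish the key estimate.

\begin{proof}[Proof of Lemma \ref{l-key}]
Write $\Gamma:=(\lambda/M)^{-(d+1)/2}$. For $I\in\ci$, choose a smooth
$1$-periodic function $\psi_I$ with values in $[0,1]$, supported in the interior
of $I+\zz$, equal to $1$ on $I$ outside a set of length $\delta^2$, and
satisfying $|\psi_I^{(j)}|\ls\delta^{-2j}$. Let
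$$f_I(y):=\psi_I(m\cdot y)F_k(y)\quad\text{and}\quad f:=\sum_{I\in\ci}f_I.$$
These functions have their spectra in $\lambda k+\zz m$. Moreover,
$\|f_I\|_{L^2(\td)}^2\le\delta$ and $\|F_k-f\|_{L^2(\td)}^2\le\delta$. By Lemmas
\ref{l-four}, \ref{l-spec}(ii) and \ref{l-smooth}(i),
\begin{equation}\label{repl}
\|A_KF_k-A_{\wt K}f\|_2\ls\left(\lambda^{\frac12}\ell+\delta^{\frac12}\right)\Gamma
\ls Q^{-\frac12}\Gamma
\end{equation}
and $\|A_{\wt K}f\|_2\ls\Gamma$. Hence, by Lemma \ref{l-small} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{onE}
\|\one_EA_{\wt K}f\|_1\ls Q^{-\frac12}\Gamma.
\end{equation}

Outside $E$, only the sharp directions contribute. To isolate them, let
$\{\omega_\alpha\}_\alpha$ be a maximal $t_*/8$-separated set of sharp vectors; it
has $O(t_*^{1-d})$ elements. By Lemma \ref{l-diam}(i), each
$Z(\omega_\alpha,t_*/4)$ lies in a ball $B(z_\alpha,3t_*/Q)$ with
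$z_\alpha\in Z(\omega_\alpha,0)$. Let
$$\chi_\alpha:=\one_{B(z_\alpha,5t_*/Q)}*\varphi_{t_*/Q}.$$
By convexity, the area of $\partial\wt K$ inside a ball does not exceed the area
of the boundary of that ball. Thus
\begin{equation}\label{var}
\sum_\alpha V(\chi_\alpha\one_{\wt K})\ls t_*^{1-d}(t_*/Q)^{d-1}\le1/Q.
\end{equation}
If $\omega$ is sharp, let $\chi^\omega:=\chi_\alpha$ for the first $\alpha$ with
$|\omega-\omega_\alpha|\le t_*/8$; otherwise, let $\chi^\omega:=0$. For sharp
$\omega$, the function $\chi^\omega$ equals $1$ near $Z(\omega,a)$, because
$a\le t_*/8$. It vanishes near $Z(-\omega,a)$, because
$\pm z\cdot\omega\ge\frac13-Ra$ for $z\in Z(\pm\omega,a)$. With
$\chi_I^\pm:=\chi^{\pm\sigma^{-1}\omega_I}$, define
$$W_I^\pm(x,r,\sigma):=r^d\int_{\wt K}f_I(x+r\sigma y)\chi_I^\pm(y)\,dy.$$
For each $\sigma$, this is either zero or one of the functions
$A_{\chi_\alpha\one_{\wt K}}f_I$. By Lemma \ref{l-four} and \eqref{var},
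\begin{equation}\label{W2}
\|W_I^\pm\|_2^2\le\sum_\alpha\|A_{\chi_\alpha\one_{\wt K}}f_I\|_2^2
\ls\delta\,\Gamma^2/Q.
\end{equation}

Both $W_I^\pm$ and $A_{\wt K}f_I-W_I^+-W_I^-$ are integrals of the form considered
in Lemma \ref{l-smooth}(ii), with $\omega=\sigma^{-1}\omega_I$ and
$\Lambda=\lambda r|k_I|\ge\lambda/4$. Their amplitudes satisfy the required
derivative bounds, since $\delta^2/M\ge\ell$ and $t_*/Q\ge\ell$. The support of
$y\mapsto\psi_I(m\cdot(x+r\sigma y))$ meets $Z_I^\pm$ only if
$m\cdot x\in X_I^\pm+\zz$, and the support of $1-\chi_I^+-\chi_I^-$ meets
$Z_I^\pm$ only if $\pm\sigma^{-1}\omega_I$ is not sharp. Consequently,
$$A_{\wt K}f_I=W_I^++W_I^-+O(\lambda^{-2d})\quad\text{on }\Omega_0\setminus E,$$
and $W_I^\pm=O(\lambda^{-2d})$ unless $m\cdot x\in(X_I^+\cup X_I^-)+\zz$. For
$\sigma\in\Sigma$, the last condition confines $x$ to a set of measure at most
$4\delta$. From the Cauchy--Schwarz inequality and \eqref{W2}, we infer that
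$$\|\one_{\Omega_0\setminus E}A_{\wt K}f\|_1\ls\sum_{I\in\ci}
\left[\delta^{\frac12}\left(\|W_I^+\|_2+\|W_I^-\|_2\right)+\lambda^{-2d}\right]
\ls Q^{-\frac12}\Gamma.$$
Together with \eqref{repl} and \eqref{onE}, this proves Lemma \ref{l-key}.
\end{proof}

With Lemma \ref{l-key} in hand, we turn to the main theorem.

\begin{proof}[Proof of Theorem \ref{th1}]
By the H\"older inequality, it is enough to treat $p=1$ and $p=2$ with the same
set $\cp_N$. Since $|D(\cp_N,K)|\ls N$ for any choice of $\cp_N$, we may also
assume that $N$ is large.

Suppose first that $N=\lambda^d$ and that $K$ satisfies \eqref{fat}, so that
$V(\one_K)\ls1$. Summing Lemma \ref{l-spec}(i) over dyadic shells, we have
\begin{equation}\label{tail}
\sum_{|\xi|\ge\Lambda}|\wh\mu(\xi)|^2|\xi|^{-d-1}\ls\lambda^d/\Lambda,
\quad\Lambda\ge\lambda/2.
\end{equation}
By \eqref{dec}, Lemma \ref{l-spec}(ii)--(iv) and \eqref{vsmall},
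$$\sum_{0<|\xi|\le\lambda/2}|\wh\mu(\xi)|^2|\xi|^{-d-1}
\ls\lambda^{2d}(\lambda/M)^{-d-1}M^{4d+2}\|v\|_\infty^2\ls\lambda^{d-1}.$$
Thus Lemma \ref{l-four} gives
\begin{equation}\label{L2}
\|D(\cp,K)\|_2\ls\lambda^{\frac{d-1}2}.
\end{equation}
For the $L^1$ norm, we use \eqref{dec} to write
$$D(\cp,K)=A_K(\mu-T\mu)+\lambda^d\sum_{k\in\ck}TA_KF_k+\lambda^dA_K\ce,$$
where $T$ acts in the variable $x$. We estimate the first term by Lemma
\ref{l-four} and \eqref{tail} with $\Lambda=M\lambda/4$, the second one by Lemma
\ref{l-key}, and the third one by Lemmas \ref{l-four} and \ref{l-spec}(iv). Since
$Q^{1/2}=M^{2d}$ and $d\ge2$, this yields
\begin{align}\label{L1}
\|D(\cp,K)\|_1&\ls\lambda^{\frac{d-1}2}\left[M^{-\frac12}
+M^{d+\frac{d+1}2}Q^{-\frac12}+M^{2d+\frac{d+1}2}\|v\|_\infty\right]\\
&\ls\lambda^{\frac{d-1}2}M^{-\frac12}
\ls\lambda^{\frac{d-1}2}(\log\lambda)^{-\frac1{240d}}.\notag
\end{align}

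Next, let $K\subset B(0,1)$ be an arbitrary convex body. For a segment $[0,y]$,
the bodies $K+[0,y]$ and $K+[-y,0]$ have intersection $K$ and union $K+[-y,y]$.
Hence
$$\one_K=\one_{K+[0,y]}+\one_{K+[-y,0]}-\one_{K+[-y,y]}.$$
Applying this identity successively with the $d$ coordinate vectors, we write
$\one_K$ as a signed sum of the indicator functions of $3^d$ convex bodies, each
of which contains a unit cube and has diameter at most $R$. Each of them has a
translate satisfying \eqref{fat}, and translating a body does not change the
norms of its discrepancy. Thus \eqref{L2} and \eqref{L1} hold uniformly for all
convex bodies $K\subset B(0,1)$. Since
$$\|D(\cp,K)\|_{L^p(\Omega)}^p=\sum_{j\ge0}2^{-j}\|D(\cp,2^{-j}K)\|_p^p,$$
we obtain \eqref{main} for $N=\lambda^d$.

Finally, let $N$ be arbitrary. Put $N_0:=N$,
$\lambda_j:=\lfloor N_j^{1/d}\rfloor$ and $N_{j+1}:=N_j-\lambda_j^d$, stopping when
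the remainder is zero. Then $N_{j+1}\ls N_j^{1-1/d}$, so the numbers $N_j$ decrease
at least geometrically until they are bounded. Let $\cp_N$ be the union of the
set $\cp$ constructed with $\lambda=\lambda_0$ and the grids
$\lambda_j^{-1}\zd/\zd$, $j\ge1$, translated so that all these sets are disjoint.
The spectrum of the $j$-th grid is $\lambda_j\zd$. By Lemma \ref{l-four} and the
last display, the grids contribute at most a constant times
$$\sum_{j\ge1}\lambda_j^{\frac{d-1}2}\ls N^{(1-\frac1d)(\frac12-\frac1{2d})}$$
to the norm of the discrepancy in $L^2(\Omega)$, and hence also in $L^1(\Omega)$.
This is admissible in \eqref{main}, and the proof of Theorem \ref{th1} is complete.
\end{proof}

\begin{remark}
(i) When $K$ is a ball centered at the origin, the rotations play no role, and
Theorem \ref{th1} concerns the usual discrepancy over all centers and radii.

(ii) By the Chebyshev inequality, for every convex body $K\subset B(0,1)$,
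$$|D(\cp_N,K)|\le N^{\frac12-\frac1{2d}}(\log N)^{-\frac1{480d}}$$
outside a subset of $\Omega$ of measure $O((\log N)^{-1/(480d)})$. Thus Theorem
\ref{thA} has no analogue in measure either.
\end{remark}

\section{Proof of Theorem \ref{th2}}\label{s3}

In this section, $d=3$ and the implicit constants may depend on $\varepsilon$. We
use the following local smoothing estimate, which is \cite[Theorem 1.1]{oai}.

\begin{lemma}\label{l-ls}
For every $\varepsilon>0$ and every Schwartz function $f$ on $\mathbb R^3$,
$$\left\|e^{it\sqrt{-\Delta}}f\right\|_{L^3(\mathbb R^3\times[1,2])}
\le C_{(\varepsilon)}\left\|(1-\Delta)^{\varepsilon/2}f\right\|_{L^3(\mathbb R^3)}.$$
\end{lemma}

By complex conjugation and dilation, the same estimate holds for
$\cos(t\sqrt{-\Delta})$ on $\mathbb R^3\times[\frac12,1]$.

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume that $p=\frac32$ and $\varepsilon<1$. Let $\lambda:=N^{1/3}$, let
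$\mu$ be the counting measure of $\cp$, and let $\mathcal N$ be the
$\frac1{4\lambda}$-neighborhood of $\cp$, which has measure less than $\frac12$.
The function $g:=1-\one_{\mathcal N}*\varphi_{1/(8\lambda)}$ vanishes on $\cp$ and
satisfies
\begin{equation}\label{test}
|\partial^\beta g|\ls\lambda^{|\beta|}\quad\text{and}\quad
\left|\int_{\mathbb T^3}g\,d\mu-N\int_{\mathbb T^3}g\,dx\right|\ge\frac N2.
\end{equation}

Fix a non-negative $\psi\in C_c^\infty((\frac12,1))$ with $\int r\psi(r)\,dr=1$,
and let
$$\Psi(s):=\int_{1/2}^12r\psi(r)\sin^2(2\pi rs)\,dr,\quad s\ge1.$$
Then $\Psi(s)>0$ and $\Psi(s)=1+O(s^{-4})$. Hence $1/\Psi(|\xi|)-1$ is summable over
$\zz^3\setminus\{0\}$, so the multiplier $1/\Psi(|\xi|)$ is bounded on the
functions in $L^3(\mathbb T^3)$ with mean zero. Define
$$U(x,r):=\sum_{\xi\in\zz^3\setminus\{0\}}\frac{|\xi|\sin(2\pi r|\xi|)}{\Psi(|\xi|)}\,
\wh g(\xi)\,\ee(\xi\cdot x).$$
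The function $D(x,r):=D(\cp,B(0,1))(x,r,\sigma)$ does not depend on $\sigma$. For
$\xi\ne0$, its Fourier coefficients in $x$ are $\wh\mu(\xi)\wh{\one_{B(0,r)}}(\xi)$,
and
$$\partial_r\wh{\one_{B(0,r)}}(\xi)=\frac{2r\sin(2\pi r|\xi|)}{|\xi|}.$$
Thus the Parseval identity and an integration by parts in $r$ give
\begin{equation}\label{dual}
-\int_{1/2}^1\int_{\mathbb T^3}D\,\partial_r(\psi U)\,dx\,dr
=\sum_{\xi\ne0}\wh\mu(-\xi)\wh g(\xi)
=\int_{\mathbb T^3}g\,d\mu-N\int_{\mathbb T^3}g\,dx.
\end{equation}

Now $U$ solves the wave equation in $(x,r)$ with $U(\cdot,0)=0$. Its initial
velocity $g_1$ is obtained by applying the multiplier $1/\Psi(|\xi|)$ to
$-\Delta g/(2\pi)$. By \eqref{test}, $\|g_1\|_{L^3(\mathbb T^3)}\ls\lambda^2$ and
$\|\nabla g_1\|_{L^3(\mathbb T^3)}\ls\lambda^3$. Let $g_2$ be the product of $g_1$
and a fixed function in $C_c^\infty(\mathbb R^3)$ which equals $1$ on $[-2,2]^3$.
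By interpolation,
$$\left\|(1-\Delta)^{\varepsilon/2}g_2\right\|_{L^3(\mathbb R^3)}
\ls\lambda^{2+\varepsilon}.$$
By the Kirchhoff formula, for $(x,r)\in[0,1]^3\times(0,1]$, the value $U(x,r)$ is
$r$ times the mean of $g_2$ over $\partial B(x,r)$, and
$\partial_rU=\cos(r\sqrt{-\Delta})g_2$ there. From the Minkowski inequality and
Lemma \ref{l-ls}, we deduce that
$$\|\partial_r(\psi U)\|_{L^3(\mathbb T^3\times[1/2,1])}\ls\lambda^{2+\varepsilon}.$$
Combining this with \eqref{test}, \eqref{dual} and the H\"older inequality, we
obtain
$$N\ls\lambda^{2+\varepsilon}\|D\|_{L^{3/2}(\Omega)},$$
which proves Theorem \ref{th2}.
\end{proof}

\begin{remark}
(i) Let $d=3$, and consider point sets whose $L^2$ discrepancy for balls is
$O(N^{1/3})$, as is the case for $\cp_N$. By Theorem \ref{th2} and the inequality
$\|D\|_{L^{3/2}(\Omega)}^3\le\|D\|_{L^1(\Omega)}\|D\|_{L^2(\Omega)}^2$, their $L^1$
discrepancy is at least $N^{\frac13-o(1)}$. Hence, for such sets, a power gain is
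impossible in the whole range $p\in[1,2)$.

(ii) We do not know the largest power of $\log N$ that can be gained in
\eqref{main} uniformly over all convex bodies.
\end{remark}

\end{document}
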